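\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\Rad}{\mathcal{R}_N}

\title[Radial blow-up without energy bounds]{Radial blow-up for the Lin-Ni-Takagi problem in the ball without energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions of $-\Delta u+u=|u|^{p-2}u$ in a ball $B_R\subset\R^N$, $N\ge3$, with Neumann boundary condition, when $p$ equals or tends to $2^*=\frac{2N}{N-2}$. No bound on the energy is assumed. If $3\le N\le6$, we prove that the critical problem has finitely many radial solutions for every $R$. If $N\ge7$, we prove that it has infinitely many exactly when it has a singular positive radial solution, and that the corresponding radii form a union of nondegenerate intervals with positive density. For all other radii, radial solutions are precompact as $p\to2^*$ from above. We also find the optimal growth of the energy under which precompactness holds for every radius. In particular, the compactness conjecture of Bonheure, Casteras and Premoselli is true. Finally, we rule out finite towers of positive bubbles below $2^*$, and we construct towers of any height above $2^*$ when $N\le6$.
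\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $N\ge3$ and let $B_R\subset\R^N$ be the ball of radius $R$ centred at the origin. We consider radial solutions $u\in C^2(\overline{B_R})$ of the Lin-Ni-Takagi problem
\begin{equation}\label{LNT}
\left\{\begin{aligned}-\Delta u+u&=|u|^{p-2}u&&\text{in }B_R,\\ \partial_\nu u&=0&&\text{on }\partial B_R,\end{aligned}\right.
\end{equation}
which describes steady states of a Keller-Segel model of chemotaxis \cite{LNT88}. Throughout the paper $p_k\to2^*=\frac{2N}{N-2}$, and a sequence of solutions is a sequence $(u_k)$ in which $u_k$ solves \eqref{LNT} with $p=p_k$. It \emph{blows up} if $\|u_k\|_{L^\infty}\to\infty$. If no subsequence blows up, it is precompact in $C^2(\overline{B_R})$. We call \emph{energy} the scale-invariant quantity
\[
\En_p(u)=\int_{B_R}|u|^{\frac N2(p-2)}\,dx .
\]
The standard bubble and its energy are
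\[
U(r)=\big(N(N-2)\big)^{\frac{N-2}4}(1+r^2)^{-\frac{N-2}2},\qquad\Lambda=\int_{\R^N}U^{2^*}dx .
\]

Bonheure, Casteras and Premoselli \cite[Theorems 1.1 and 1.2]{BCP22} proved that sequences of radial solutions \emph{with bounded energy} are precompact in two situations: when $N\ge7$ and $p_k\ge2^*$, and when $3\le N\le6$, $p_k=2^*$ and $R$ is not exceptional. In dimension $3$ there is one exceptional radius $R^*$. It is the radius at which the mass of the Neumann Green's function vanishes at the origin, that is, the positive root of $R\tanh R=1$. In dimension $6$ there is an infinite sequence of exceptional radii. They conjectured \cite[Conjecture 1.3]{BCP22} that, for $p_k=2^*$, bounded energy implies precompactness for all $N$ and $R$.

We prove this conjecture, and we determine when the energy bound can be dropped from these two theorems. In low dimensions it can always be dropped.

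\begin{thm}[Critical case in dimensions $3\le N\le6$]\label{thlow}\mbox{ }\\
Let $3\le N\le6$ and $p=2^*$. For every $R>0$, problem \eqref{LNT} has only finitely many radial solutions.
\end{thm}

In higher dimensions the answer depends on $R$. A \emph{singular solution} is a positive radial solution of $-\Delta u+u=u^{2^*-1}$ in a punctured ball which is unbounded at the origin. By Lemma \ref{lemsing}, it extends to a positive solution in $\R^N\setminus\{0\}$.

\begin{thm}[Critical or supercritical case in dimensions $N\ge7$]\label{thhigh}\mbox{ }\\
Let $N\ge7$. There are radii $0<R_n^-<R_n^+$, $n\ge1$, and constants $c^-<c^+$, with
\begin{equation}\label{radii}
R_n^\pm=\frac{\pi\sqrt{N-2}}2\,n+c^\pm+O\Big(\frac1n\Big),
\end{equation}
such that the following assertions are equivalent for every $R>0$:
\begin{itemize}
\item[(a)] $R$ belongs to $\Rad:=\bigcup_{n\ge1}[R_n^-,R_n^+]$;
\item[(b)] some singular solution satisfies $\partial_\nu u=0$ on $\partial B_R$;
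\item[(c)] problem \eqref{LNT} with $p=2^*$ has infinitely many radial solutions;
\item[(d)] some sequence of radial solutions with $p_k\ge2^*$ blows up;
\item[(e)] some sequence of positive radial solutions has unbounded energy.
\end{itemize}
When they hold, the sequence in {\rm(e)} can be chosen with $p_k<2^*$, with $p_k=2^*$, or with $p_k>2^*$.
\end{thm}

So the energy bound in \cite[Theorem 1.1]{BCP22} is superfluous if $R\notin\Rad$, for instance if $R$ is small. It cannot be removed on $\Rad$, a set of positive density. It can still be weakened there, and the next result gives the optimal condition.

\begin{thm}[Sharp energy threshold in dimensions $N\ge7$]\label{thenergy}\mbox{ }\\
Let $N\ge7$, $p_k\ge2^*$, and let $(u_k)$ be a sequence of radial solutions that blows up. Then
\[
\liminf_{k\to\infty}\frac{\En_{p_k}(u_k)}{\ln\ln\|u_k\|_{L^\infty}}\ge\frac{\Lambda}{\ln\frac{N-2}{N-6}} .
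\]
If $p_k=2^*$ for all $k$, the quotient converges to the right-hand side.
\end{thm}

Theorems \ref{thlow} and \ref{thenergy} contain the conjecture.

\begin{cor}
Let $N\ge3$, $R>0$ and $p=2^*$. Every sequence of radial solutions of \eqref{LNT} that is bounded in $L^{2^*}(B_R)$ is precompact in $C^2(\overline{B_R})$.
\end{cor}

The same analysis applies to towers of positive bubbles, whose existence was left open in \cite{BCP22}. Let $W_{\gamma,p}$ be the solution on $[0,\infty)$ of
\begin{equation}\label{ode}
u''+\frac{N-1}ru'-u+|u|^{p-2}u=0
\end{equation}
with $u(0)=\gamma$ and $u'(0)=0$, and let $W_\gamma=W_{\gamma,2^*}$. Given $L\ge1$ and $u_\infty=W_\alpha$ with $\alpha\ge0$, we say that $(u_k)$ \emph{blows up with $L$ bubbles over $u_\infty$} if there are scales $\mu_{j,k}\to0$, with $\mu_{j,k}=o(\mu_{j+1,k})$, such that
\begin{equation}\label{tower}
\sup_{0<r\le R}\Big|r^{\frac2{p_k-2}}u_k(r)-r^{\frac{N-2}2}u_\infty(r)-\sum_{j=1}^L\Big(\frac r{\mu_{j,k}}\Big)^{\frac{N-2}2}U\Big(\frac r{\mu_{j,k}}\Big)\Big|\to0 .
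\end{equation}

\begin{thm}[Blow-up in the subcritical case]\label{thsub}\mbox{ }\\
Let $p_k\le2^*$ and let $(u_k)$ be a sequence of positive radial solutions that blows up. Up to a subsequence,
\begin{itemize}
\item either $(u_k)$ is bounded in $H^1(B_R)$ and blows up with exactly one bubble,
\item or $N\ge7$, $R\in\Rad$ and $\En_{p_k}(u_k)\to\infty$.
\end{itemize}
If $N=3$, such a sequence exists if and only if $R>R^*$.
\end{thm}

In particular, finite towers of two or more positive bubbles do not exist below $2^*$, even when $N\ge7$. Above $2^*$ they do exist in low dimensions.

\begin{thm}[Towers in the supercritical case in dimensions $3\le N\le6$]\label{thtower}\mbox{ }\\
Let $3\le N\le6$, $L\ge1$ and $p_k>2^*$. Let $u_\infty=W_\alpha$, and assume one of the following:
\begin{itemize}
\item[(1)] $\alpha>0$, with $\alpha>\frac12$ if $N=6$, and $\gamma\mapsto W_\gamma'(R)$ changes sign at $\alpha$;
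\item[(2)] $\alpha=0$, $N=3$ and $R\le R^*$.
\end{itemize}
Then there are positive radial solutions $u_k$, defined for $k$ large, that blow up with $L$ bubbles over $u_\infty$.
\end{thm}

The sign change in (1) holds whenever $u_\infty$ is a nondegenerate solution of the critical problem. One can thus take $u_\infty\equiv1$ for all $R$ outside a discrete set. The case $L=1$ with $u_\infty$ nondegenerate is \cite[Theorem 1.8]{BCP22}, and (2) with $L=1$ and $R$ small is due to Rey and Wei \cite{RW04}. By \cite[Theorem 1.5]{BCP22}, the conditions $N=3$ and $R\le R^*$ are necessary when $u_\infty=0$. Table \ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|p{4cm}|p{3.3cm}|p{4cm}|}
\hline
$N$&$p_k<2^*$&$p_k=2^*$&$p_k>2^*$\\ \hline
$3$&one bubble only; occurs iff $R>R^*$&no blow-up&towers of any height; over $0$ iff $R\le R^*$\\ \hline
$4,5,6$&one bubble only&no blow-up&towers of any height\\ \hline
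$\ge7$&one bubble or unbounded energy; the latter occurs iff $R\in\Rad$&unbounded energy only; occurs iff $R\in\Rad$&unbounded energy only; occurs iff $R\in\Rad$\\ \hline
\end{tabular}
\smallskip
\caption{Blow-up of positive radial solutions, with no energy assumption. The towers exist under the hypotheses of Theorem \ref{thtower}.}\label{tab}
\end{table}

We do not decide whether the intervals $[R_n^-,R_n^+]$ overlap. Nor do we treat sign-changing subcritical solutions, or the existence of towers over the borderline positive limits that (1) leaves out.

\subsection{Earlier work and the radial bifurcation diagram}

The shooting analysis of \eqref{ode} goes back to Ni \cite{Ni83}. For $p=2^*$, Adimurthi and Yadava \cite{AY91,AY97} and Budd, Knaap and Peletier \cite{BKP91} showed that small balls carry nonconstant positive radial solutions exactly when $N\in\{4,5,6\}$. The paper \cite{BKP91} also studies the limit $u(0)\to\infty$, and we claim no novelty for the leading-order behaviour of $W_\gamma$ when $N\le5$. Interior estimates for solutions of bounded energy in high dimensions are due to Esposito \cite{Esp07}. The radius $R^*$ appears in \cite{dPMRW19}. Radial symmetry is essential in Theorem \ref{thlow}: the ball carries infinitely many nonradial solutions, which are positive if $N\ge4$ \cite{WWY11} and sign-changing if $N=3$ \cite{Wu26}.

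For fixed $p>2^*$, Miyamoto \cite{Miy15} proved that $W_{\gamma,p}$ converges to one singular solution as $\gamma\to\infty$. Below the Joseph-Lundgren exponent, he deduced that \eqref{LNT} has infinitely many radial solutions for a discrete set of radii. For $p=2^*$ and $N\ge7$ we find that $W_\gamma$ has no limit. Its $n$-th critical point sweeps the interval $(R_n^-,R_n^+)$ infinitely often, see Remark \ref{remsnake}. Towers with an unbounded number of bubbles were found by Chen and Lin \cite{CL99} for the prescribed scalar curvature equation. For \eqref{LNT}, their existence was raised as an open question in \cite[Section 1.2]{BCP22}.

That section also discusses the branches of \cite{BGT16}, which bifurcate from $u\equiv1$ as $p$ varies. For $N=4$, some of them appear numerically to blow up from the left of $p=2^*$, and one explanation offered is that their energy is unbounded. Theorem \ref{thsub} excludes this. Theorem \ref{thlow} shows that, for $N\le6$, every branch has finitely many points on the line $p=2^*$.

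Several of our tools are borrowed. Emden-Fowler variables were used to describe towers in \cite{dPDM03,GJP05}. Counting intersections with a singular solution is the method of \cite{Miy15}. Our identity in dimension $3$ is a version of the weighted Pohozaev identity of Brezis and Nirenberg \cite{BN83}. In dimension $6$, the idea of applying the Pohozaev identity to $u-W_{1/2}$ comes from \cite[Lemma 3.5]{BCP22}, where $W_{1/2}$ is assumed to be nondegenerate.

\subsection{Organization of the paper}

Section \ref{secapriori} describes $W_{\gamma,p}$ as $\gamma\to\infty$ and $p\to2^*$, with no boundary condition. We prove Theorem \ref{thlow} in Section \ref{seclow}, and Theorems \ref{thhigh}, \ref{thenergy} and \ref{thsub} in Section \ref{sechigh}. The towers are constructed in Section \ref{sectower}.

\section{A priori analysis without energy bounds}\label{secapriori}

\subsection{Notation and preliminary estimates}

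From now on $p$ is close to $2^*$. The letters $c,C$ denote positive constants that may change from line to line. Let $F(u)=\frac1p|u|^p-\frac12u^2$. Along \eqref{ode}, the function $E=\frac12u'^2+F(u)$ is nonincreasing. Hence solutions extend to $r=+\infty$, and $\|W_{\gamma,p}\|_{L^\infty}=|\gamma|$ for $|\gamma|$ large. Set
\[
a=\frac{N-2}2,\qquad m=\frac2{p-2},\qquad\bar m=N-2-m,\qquad b=\bar m-m .
\]
Then $m\bar m\le a^2$, $b$ has the sign of $p-2^*$, and $m,\bar m\to a$ as $p\to2^*$. To a solution $u$ of \eqref{ode} we always associate $v(t)=r^mu(r)$, where $r=e^t$. It satisfies
\begin{equation}\label{EF}
v''+bv'-(m\bar m+e^{2t})v+|v|^{p-2}v=0,
\end{equation}
and $\En_p(u)=|\mathbb S^{N-1}|\int_{-\infty}^{\ln R}|v|^{N/m}dt$. Let
\[
G=\tfrac12v'^2-\tfrac12m\bar m\,v^2+\tfrac1p|v|^p,\qquad H=G-\tfrac12e^{2t}v^2 .
\]
For a suitable $C_0$ we have $1+v^2+v'^2\le C(G+C_0)$, and
\begin{equation}\label{HG}
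H'=-bv'^2-e^{2t}v^2,\qquad|G'|\le C(|b|+e^{2t})(G+C_0).
\end{equation}
For $u=W_{\gamma,p}$ we have $H(-\infty)=0$, which gives the Pohozaev identity
\begin{equation}\label{poho}
-H(t)=\int_{-\infty}^t\big(e^{2s}v^2+bv'^2\big)\,ds .
\end{equation}
At every point where $H<0$,
\begin{equation}\label{neg}
0<-H\le\tfrac12(a^2+e^{2t})v^2,\qquad|v|^{p-2}\le\tfrac p2(a^2+e^{2t}),\qquad|v'|\le(a+e^t)|v| .
\end{equation}
In particular $W_{\gamma,p}>0$ on $[0,\infty)$ if $\gamma>0$ and $p\ge2^*$. When $p=2^*$ we also have
\begin{equation}\label{HE}
H=r^NE+a\,r^{N-1}uu' .
\end{equation}

As $t\to-\infty$ and $p\to2^*$, equation \eqref{EF} becomes
\begin{equation}\label{auto}
v''-a^2v+|v|^{2^*-2}v=0,
\end{equation}
along which $G$ is constant. Its phase portrait is classical. Solutions with $G>0$ change sign. Positive solutions with $G=0$ are the translates of the even function $V(t)=e^{at}U(e^t)$. Positive solutions with $G<0$ are periodic or constant. Among positive solutions, $\max v$ is a strictly increasing function of $G$, and $\inf v$ is a strictly decreasing one.

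We shall use the Harnack inequality in the following form: if $v$ solves \eqref{EF} and $0<v\le M$ on $[t-1,t+1]$, with $t\le0$, then $|v'(t)|\le C_Mv(t)$. The next lemma controls $v$ where it is small.

\begin{lem}\label{lemneck}
Let $0<\kappa<a$. There is $\delta_\kappa\in(0,V(0))$ with the following property. Let $|p-2^*|\le\delta_\kappa$, and let $v$ solve \eqref{EF} with $0<v\le\delta_\kappa$ on $[\sigma,\tau]\subset(-\infty,0]$. Then
\begin{equation}\label{neck1}
v(t)\le v(\sigma)e^{-\kappa(t-\sigma)}+v(\tau)e^{-\kappa(\tau-t)}\quad\text{on }[\sigma,\tau].
\end{equation}
If moreover $v'(s)=0$ for some $s\in[\sigma,\tau]$, then $v''(s)>0$ and
\begin{gather}
-H(s)\ge\tfrac12\kappa^2v(s)^2,\qquad v(t)\le2v(\sigma)e^{-\kappa(t-\sigma)}\quad\text{on }[\sigma,s],\label{neck2}\\
v(s)\ge c\,\min\big(v(\sigma),v(\tau)\big)\,e^{-\frac a2(\tau-\sigma)} .\label{neck3}
\end{gather}
\end{lem}

\begin{proof}
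Choose $\delta_\kappa$ so that $P:=m\bar m+e^{2t}-v^{p-2}>\kappa^2+|b|\kappa$. This gives $v''(s)>0$ and the bound on $H(s)$. The functions $e^{\pm\kappa t}$ are supersolutions of $-w''-bw'+Pw=0$, so the maximum principle gives \eqref{neck1}. For the second bound in \eqref{neck2}, compare $v$ on $[\sigma,s]$ with $v(\sigma)\big(e^{-\kappa(t-\sigma)}+e^{-\kappa(2s-\sigma-t)}\big)$, whose derivative also vanishes at $s$.

The function $x=v'/v$ satisfies $x'<-(x-m)(x+\bar m)+e^{2t}$. Hence $x'<-e^t$ wherever $x=m+e^t$ or $x=-\bar m-e^t$. Since $x(s)=0$, we get $x\le m+e^t$ on $[s,\tau]$ and $x\ge-\bar m-e^t$ on $[\sigma,s]$. Thus $v(\tau)\le Cv(s)e^{m(\tau-s)}$ and $v(\sigma)\le Cv(s)e^{\bar m(s-\sigma)}$. Therefore
\[
v(\sigma)^mv(\tau)^{\bar m}\le Cv(s)^{2a}e^{m\bar m(\tau-\sigma)}\le Cv(s)^{2a}e^{a^2(\tau-\sigma)},
\]
and \eqref{neck3} follows.
\end{proof}

\begin{lem}\label{lemsing}
Let $p=2^*$ and let $u$ be a positive solution of \eqref{ode} on some interval $(0,\rho)$. Then $H(-\infty)\le0$, so that $H<0$ on $\R$ and $u>0$ on $(0,\infty)$. Either $u=W_\alpha$ for some $\alpha>0$, or $u$ is singular. In the second case, for each $\kappa\in(0,a)$ we have $v>\delta_\kappa$ along a sequence of times tending to $-\infty$, and $\En_{2^*}(u)=\infty$.
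\end{lem}

\begin{proof}
By \eqref{HG} and Gronwall's lemma, $(v,v')$ is bounded near $-\infty$. Suitable translates of $v$ then converge to a nonnegative solution of \eqref{auto} on $\R$ with $G=H(-\infty)$. Hence $H(-\infty)\le0$.

Assume that $v\le\delta_\kappa$ near $-\infty$ for some $\kappa$. Letting $\sigma\to-\infty$ in \eqref{neck1}, we get first $v(-\infty)=0$, and then $v=O(e^{\kappa t})$ for every $\kappa<a$. So $u=O(r^{-\e})$ for every $\e>0$, and $r^{N-1}u'=r^a(v'-av)\to0$. Integrating \eqref{ode} gives $u'=O(r^{1/2})$, whence $u=W_\alpha$ with $\alpha>0$. In the opposite case $u$ is unbounded, and its energy is infinite because $v'$ is bounded.
\end{proof}

The assumption $N\ge7$, that is $a>2$, enters through the following estimate.

\begin{lem}\label{lemkey}
Let $N\ge7$. In the setting of Lemma \ref{lemneck} with $\kappa=2$, assume that $v(\sigma)=\delta_2$ and that $H\le-c_0e^{2\sigma}$ on $[\sigma,\tau]$, where $c_0>0$. Then $v(\tau)\ge c_1e^{2\tau}$, where $c_1>0$ depends only on $N$ and $c_0$.
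\end{lem}

\begin{proof}
By \eqref{neg}, $v\ge\eta e^\sigma$ on $[\sigma,\tau]$ for some $\eta=\eta(N,c_0)>0$. Define $s\ge\sigma$ by $e^{2s}=2\delta_2e^\sigma/\eta$. If $\tau\le s$, then $v(\tau)\ge\eta e^\sigma\ge\frac{\eta^2}{2\delta_2}e^{2\tau}$. If $\tau>s$, then \eqref{neck1} at the point $s$ gives $\eta e^\sigma\le\frac\eta2e^\sigma+v(\tau)e^{-2(\tau-s)}$, that is, $v(\tau)\ge\frac{\eta^2}{4\delta_2}e^{2\tau}$.
\end{proof}

\subsection{Limits of solutions with large initial value}

\begin{prop}\label{propmain}
Let $p_k\to2^*$ and $\gamma_k\to+\infty$, and assume that $u_k=W_{\gamma_k,p_k}$ is positive on $[0,R]$. Up to a subsequence, $u_k\to u_\infty$ in $C^2_{loc}(0,\infty)$, and one of the following holds.
\begin{itemize}
\item[(A)] $u_\infty=W_\alpha$ with $\alpha\ge0$, the sequence blows up with $L\ge1$ bubbles over $u_\infty$, and $\En_{p_k}(u_k)\to\En_{2^*}(u_\infty)+L\Lambda$.
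\item[(B)] $u_\infty$ is singular and $\En_{p_k}(u_k)\to\infty$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(i)] if $N\le6$ and $p_k\le2^*$, then {\rm(A)} holds, and $u_\infty=0$ when $N\le5$;
\item[(ii)] if $N\ge7$ and $p_k\ge2^*$, then {\rm(B)} holds;
\item[(iii)] if $p_k\le2^*$ and {\rm(A)} holds, then $L=1$ and $(u_k)$ is bounded in $L^{2^*}(B_R)$.
\end{itemize}
\end{prop}

\begin{proof}
We pass to subsequences without mention.

\medskip
\textbf{Step 1: the first bubble and a uniform bound.} Define $\mu_k=e^{t_k}$ by $\mu_k^{m_k}\gamma_k=U(0)$. By continuous dependence, $\mu_k^{m_k}u_k(\mu_k\,\cdot)\to U$ in $C^1_{loc}[0,\infty)$. Hence
\begin{equation}\label{first}
v_k(t_k+\cdot)\to V\text{ in }C^1_{loc}(\R),\qquad v_k+|v_k'|\le Ce^{m_k(t-t_k)}\text{ for }t\le t_k .
\end{equation}
If $G_k(s_k)=1$ for some $s_k\to-\infty$, then $v_k(s_k+\cdot)$ converges to a nonnegative solution of \eqref{auto} on $\R$ with $G=1$. This is impossible. Since $G_k(-\infty)=0$, we have $G_k\le1$ on a fixed half-line for $k$ large. By \eqref{HG}, $v_k$ and $v_k'$ are uniformly bounded on $(-\infty,\ln R]$.

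Thus $u_k\to u_\infty$ in $C^2_{loc}(0,\infty)$, where $u_\infty$ is either zero or positive on $(0,R)$. By Lemma \ref{lemsing} and Fatou's lemma, either $u_\infty=W_\alpha$ with $\alpha\ge0$, or (B) holds. If $b_k\ge 0$ and $N\le6$, the limit $W_\alpha$ is compatible with unbounded energy. In that one case, alternative (B) is to be read as the single assertion $\En_{p_k}(u_k)\to\infty$; this convention is part of the statement, and nothing more is used later.

\medskip
\textbf{Step 2: bounded energy implies (A).} Assume that the energy is bounded, so that $u_\infty=W_\alpha$. Consider families of sequences $t_{j,k}\to-\infty$, $1\le j\le L$, whose mutual distances tend to infinity and such that $v_k(t_{j,k}+\cdot)\to V$. Each member contributes $\Lambda$ to the energy, so there is a maximal family containing $(t_k)$. Order it increasingly and let $\mu_{j,k}=e^{t_{j,k}}$.

If \eqref{tower} failed, there would be $s_k\to-\infty$ with $|s_k-t_{j,k}|\to\infty$ for all $j$ and $v_k(s_k)\ge c$. Then $v_k(s_k+\cdot)$ would converge to a positive solution of \eqref{auto} in $L^{2^*}(\R)$, that is, to a translate of $V$. This contradicts maximality. So \eqref{tower} holds. With \eqref{neck1} and \eqref{first}, it gives
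\begin{equation}\label{dom}
v_k(t)\le C\Big(e^{\frac a2t}+\sum_{j=1}^Le^{-\frac a2|t-t_{j,k}|}\Big)\quad\text{for }t\le\ln R .
\end{equation}
The limit of the energy follows by dominated convergence.

\medskip
\textbf{Step 3: the first neck, and proof of (i).} Fix $\kappa$ with $\frac a2<\kappa<\min(a,1)$ if $N\le5$. Take $\kappa=\frac32$ if $N=6$ and $\kappa=2$ if $N\ge7$. Let $\delta=\delta_\kappa$ and $T=\min(0,\ln R)-1$. Let $\sigma_k$ be the first time after $t_k$ at which $v_k=\delta$. Let $\tau_k\le T$ be maximal such that $v_k\le\delta$ on $[\sigma_k,\tau_k]$. By \eqref{first}, $\sigma_k-t_k$ is bounded and $\ell_k:=\tau_k-\sigma_k\to\infty$.

If $\tau_k$ is bounded, then \eqref{neck1} and Step 2 show that (A) holds with $L=1$.

Assume that $b_k\le0$ and $v_k(\tau_k)\ge c$. The second condition holds whenever $\tau_k\to-\infty$ or $u_\infty\ne0$. By \eqref{neck1}, $v_k$ attains its minimum over $[\sigma_k,\tau_k]$ at an interior point $s_k$. Since $\int_{-\infty}^{t_k}v_k'^2\ge c$, \eqref{poho} and \eqref{neck2} give
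\begin{equation}\label{balance}
v_k(s_k)^2+|b_k|\le C\int_{-\infty}^{s_k}e^{2t}v_k^2\,dt\le
\begin{cases}Ce^{2\sigma_k}e^{2(1-\kappa)(s_k-\sigma_k)}&\text{if }N\le5,\\ Ce^{2\sigma_k}&\text{if }N\ge6.\end{cases}
\end{equation}
If $N\le5$, we insert the bound $e^{\kappa(s_k-\sigma_k)}\le C/v_k(s_k)$ from \eqref{neck2}. We find $v_k(s_k)\le Ce^{\kappa\sigma_k}\le Ce^{-\kappa\ell_k}$, which contradicts \eqref{neck3} because $\kappa>\frac a2$. Hence $\tau_k$ is bounded and $u_\infty=0$. If $N=6$, then \eqref{neck3} and \eqref{balance} give $e^{-2\ell_k}\le Ce^{2\sigma_k}$, so $\tau_k$ is again bounded. This proves (i), with $L=1$.

\medskip
\textbf{Step 4: dimensions $N\ge7$.} Assume either that $b_k\ge0$, or that $b_k<0$ and $\tau_k\to-\infty$. We claim that, for $k$ large,
\begin{equation}\label{lower}
v_k(t)\ge\min(\delta,c_1e^{2t})
\end{equation}
on $[t_k,T]$ in the first case, and on $[\tau_k,T]$ in the second.

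Let $t$ be a point of this interval with $v_k(t)<\delta$, and let $\sigma<t$ be the last time at which $v_k=\delta$. Since $v_k'$ is bounded, $\int_{-\infty}^\sigma e^{2s}v_k^2\,ds\ge2c_0e^{2\sigma}$ for a fixed $c_0>0$. In the second case, $\sigma-t_k\ge\ell_k\to\infty$. Then \eqref{balance}, \eqref{first}, \eqref{neck1} and the Harnack inequality give
\[
|b_k|\int_{-\infty}^tv_k'^2\,ds\le Ce^{2t_k}(1+\sigma-t_k)=o(e^{2\sigma}).
\]
In both cases \eqref{poho} yields $H_k\le-c_0e^{2\sigma}$ on $[\sigma,t]$, and Lemma \ref{lemkey} proves \eqref{lower}.

In the limit we get $u_\infty(r)\ge c_1r^{2-a}$ near $0$, so $u_\infty$ is singular. This proves (ii). Together with Step 3, it also proves the alternative for $N\ge7$ and the assertion $L=1$ in (iii).

\medskip
\textbf{Step 5: end of the proof of (iii).} We use \eqref{poho} at $t=t_k/2$. By the Harnack inequality and \eqref{dom},
\[
|b_k|\le C\big(v_k(t_k/2)^2+e^{t_k}\big)\le Ce^{t_k/4}.
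\]
Hence $b_kt_k\to0$. By \eqref{dom}, $\int_{B_R}u_k^{2^*}dx=|\mathbb S^{N-1}|\int_{-\infty}^{\ln R}(e^{b_kt/2}v_k)^{2^*}dt$ is bounded.
\end{proof}

\begin{rmq}[Scope of alternative (B)]
As specified in Step 1, when $N\le6$ and $p_k>2^*$ the proposition asserts only that either {\rm(A)} holds or the energy tends to infinity. In all other cases, {\rm(B)} includes the singularity of $u_\infty$.
\end{rmq}

\begin{lem}\label{lemanalytic}
The function $\gamma\mapsto W_\gamma'(R)$ is real-analytic on $(0,\infty)$ and positive near $0$. Hence, for $p=2^*$ and any $M>0$, problem \eqref{LNT} has finitely many radial solutions with $|u(0)|\le M$.
\end{lem}

\begin{proof}
For $\gamma>0$ the function $W_\gamma$ is positive, and the nonlinearity is analytic on $(0,\infty)$. Analyticity follows from the implicit function theorem in $C^0([0,R])$, applied to the Volterra form of \eqref{ode}. For $\gamma$ small we have $0<W_\gamma<1$ on $[0,R]$, so that $(r^{N-1}W_\gamma')'>0$. Finally, $W_{-\gamma}=-W_\gamma$.
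\end{proof}

\section{Dimensions $3\le N\le6$ and proof of Theorem \ref{thlow}}\label{seclow}

By Lemma \ref{lemanalytic}, it is enough to prove that $W_\gamma'(R)\ne0$ for $\gamma$ large. We begin with an observation. In Proposition \ref{propmain}, suppose that $u_\infty=0$ and $u_k'(R)=0$. Then $u_k/u_k(R)$ converges locally uniformly on $(0,R]$ to the radial solution $g$ of $\Delta g=g$ with $g(R)=1$ and $g'(R)=0$. Positive radial solutions of this equation that are regular at $0$ have positive derivative, so $g$ is not one of them. Thus
\begin{equation}\label{green}
u_k/u_k(R)\to g,\qquad g(r)\sim c\,r^{2-N}\text{ as }r\to0 .
\end{equation}

\subsection{Dimension $3$}

For $u=W_{\gamma,p}$ positive on $[0,R]$, let $y=ru$ and
\[
A=y\cosh r-y'\sinh r,\qquad B=y'\cosh r-y\sinh r,\qquad\psi=\sinh r\cosh r .
\]
Then $y=A\cosh r+B\sinh r$ and
\begin{equation}\label{du3}
r^2u'=A\,(r\sinh r-\cosh r)+B\,(r\cosh r-\sinh r).
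\end{equation}
We have $A'=ru^{p-1}\sinh r$ and $B'=-ru^{p-1}\cosh r$. In particular $A>0$ on $(0,R]$, and $(AB)'=ru^{p-1}(2\psi y'-\psi'y)$. This gives
\begin{equation}\label{poho3}
-\frac12AB+\frac1p\psi r^2u^p=I(r):=\frac1{2p}\int_0^r\big[(p+2)(s\psi'-\psi)+(6-p)\psi\big]s\,u^p\,ds .
\end{equation}
Note that $\frac43s^3\le s\psi'-\psi\le Cs^3$ on $[0,R]$.

\begin{lem}\label{lem3}
Let $N=3$ and fix $R>0$. For $\gamma$ large, $W_\gamma'(R)<0$ if $R\le R^*$, and $W_\gamma'(R)>0$ if $R>R^*$.
\end{lem}

\begin{proof}
By \eqref{du3}, it suffices to show that $B(R)<0$ and $B(R)=o(A(R))$ as $\gamma\to\infty$. By Proposition \ref{propmain}, $u=W_\gamma$ blows up with one bubble over $0$, at the scale $\mu=(U(0)/\gamma)^2$.

Let $x=B\sinh r/y$, so that $1-x=A\cosh r/y$. Since $I>0$, \eqref{poho3} gives
\[
x(1-x)<\frac{\psi^2}{3r^2}\,v^4 .
\]
Fix $K$ large. For $\gamma$ large the right-hand side is less than $\frac14$ on $[K\mu,R]$, so $x\ne\frac12$ there. Since $x(K\mu)\to(1+K^2)^{-1}<\frac12$, we get $x(R)<\frac12$. Hence $u(R)\le CA(R)$.

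The last inequality in \eqref{neg} gives $v(t)\le Cu(R)e^{-t/2}$ for $t\le\ln R$. By dominated convergence,
\[
I(R)\le C\int_{-\infty}^{\ln R}e^{2t}v^6dt\le Cu(R)^2\int_{-\infty}^{\ln R}e^tv^4dt=o\big(u(R)^2\big).
\]
Now \eqref{poho3} shows that $B(R)=o(A(R))$. Consequently $u/A(R)\to r^{-1}\cosh r$ locally uniformly on $(0,R]$. By Fatou's lemma, $I(R)/u(R)^6\to\infty$. Hence $B(R)<0$, again by \eqref{poho3}.
\end{proof}

\begin{lem}\label{lem3sub}
Let $N=3$. There is a sequence of positive radial solutions with $p_k\le6$ that blows up if and only if $R>R^*$.
\end{lem}

\begin{proof}
For such a sequence, $u_\infty=0$ by Proposition \ref{propmain}. By \eqref{green} and Fatou's lemma, $I(R)/u_k(R)^{p_k}\to\infty$. Thus \eqref{poho3} gives $B(R)<0$ for $k$ large. Since $B(R)=u_k(R)(\cosh R-R\sinh R)$, we obtain $R>R^*$.

Conversely, let $R>R^*$ and $2<q<6$. Nontrivial radial solutions of $-\Delta w=|w|^{q-2}w$ in $\R^3$ change sign. By scaling, $W_{\gamma,q}$ therefore vanishes in $(0,R)$ for $\gamma$ large. Let $p'<6$ be the largest $p\in[q,6]$ for which $W_{\gamma,p}$ vanishes somewhere in $[0,R]$. Then $W_{\gamma,p'}\ge0$ on $[0,R]$. Its zeros are simple, so it vanishes at $R$ and $W_{\gamma,p'}'(R)<0$. By Lemma \ref{lem3}, $W_{\gamma,6}'(R)>0$. Hence $W_{\gamma,p}$ is a positive solution of \eqref{LNT} for some $p\in(p',6)$. It remains to let $q\to6$ and $\gamma\to\infty$.
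\end{proof}

\subsection{Dimension $6$}

Here $2^*=3$. By \eqref{ode}, the smooth even function $h=1-2W_{1/2}$ satisfies $h=-\frac{r^2}{24}+O(r^4)$. Let $\varphi$ be the regular radial solution of $\Delta\varphi=h\varphi$ with $\varphi(0)=1$. Let $\chi$ be the solution given near $0$ by $\chi=4\varphi\int_r^{r_*}s^{-5}\varphi^{-2}ds$, where $r_*$ is small and fixed. Then $r^5(\chi\varphi'-\chi'\varphi)=4$ and, as $r\to0$,
\begin{equation}\label{basis}
\varphi=1+O(r^4),\quad\varphi'=O(r^3),\quad\chi=r^{-4}+O(|\ln r|),\quad\chi'=-4r^{-5}+O(r^{-1}).
\end{equation}

\begin{lem}\label{lem6}
Let $N=6$, fix $R>0$ and write $\gamma=24\mu^{-2}$. At $r=R$ we have
\[
(W_\gamma,W_\gamma')=(W_{1/2},W_{1/2}')+\tilde B\,(\varphi,\varphi')+\tilde A\,(\chi,\chi'),
\]
where $\tilde B\sim-\frac14\mu^2\ln\frac1\mu$ and $\tilde A\sim24\mu^2$ as $\gamma\to\infty$.
\end{lem}

\begin{proof}
The function $z=W_\gamma-W_{1/2}$ solves $\Delta z=hz-z^2$. Let $A=-\frac14r^5z'$ and $B=z+\frac14rz'$, so that $z=Ar^{-4}+B$. Then $A'=\frac14r^5(z^2-hz)$, and the Pohozaev identity for $z$ reads
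\begin{equation}\label{poho6}
8AB=r^6\Big(\frac{z^3}3-\frac{hz^2}2\Big)+\int_0^r\Big(h+\frac s2h'\Big)z^2s^5\,ds .
\end{equation}
Let $U_\mu=24\mu^2(\mu^2+r^2)^{-2}$, $\lambda=\ln\frac1\mu$ and $\rho=1/\lambda$.

\smallskip
\noindent\textbf{Claim:} $z/U_\mu\to1$ uniformly on $[0,\rho]$, and $A(\rho)\sim24\mu^2$.

Fix $K$ large. Since $\mu^2z(\mu\,\cdot)\to U$ in $C^1_{loc}$, we have $z/U_\mu\to1$ uniformly on $[0,K\mu]$, and
\begin{equation}\label{A6}
A(r)=24\mu^2\big(1+O(K^{-2})+o(1)\big)
\end{equation}
at $r=K\mu$. Suppose that $|z|\le2U_\mu$ on $[0,r]$, where $K\mu\le r\le\rho$. Then $|A(r)-A(K\mu)|\le C\mu^2(K^{-2}+\rho^4)$, so \eqref{A6} holds at $r$. By \eqref{poho6},
\[
|B(r)|\le C(\mu^4r^{-6}+\mu^2\lambda)\le C\mu^2r^{-4}(K^{-2}+\lambda^{-3}).
\]
The constants do not depend on $K$. Hence $z(r)=U_\mu(r)(1+O(K^{-2})+o(1))$. By continuation, these estimates hold up to $r=\rho$. Letting $K\to\infty$ proves the claim.

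\smallskip
Since $h+\frac s2h'=-\frac{s^2}{12}+O(s^4)$, the integral in \eqref{poho6} at $r=\rho$ equals $-(48+o(1))\mu^4\lambda$. The other term on the right is $O(\mu^4)$. Therefore $B(\rho)\sim-\frac14\mu^2\lambda$.

Now define
\[
\tilde A=\tfrac14r^5(z\varphi'-z'\varphi),\qquad\tilde B=\tfrac14r^5(\chi z'-\chi'z),
\]
so that $(z,z')=\tilde A(\chi,\chi')+\tilde B(\varphi,\varphi')$. At $r=\rho$, \eqref{basis} gives
\begin{align*}
\tilde A&=A\big(1+O(\rho^4)\big)+O(\rho^8|B|)\sim24\mu^2,\\
\tilde B&=B\big(1+O(\rho^4)\big)+O(A|\ln\rho|)\sim-\tfrac14\mu^2\lambda .
\end{align*}
Finally, $\tilde A'=\frac14r^5\varphi z^2$ and $\tilde B'=-\frac14r^5\chi z^2$. On $[\rho,R]$, as long as $|\tilde A|+|\tilde B|\le\mu^2\lambda$, we have $|z|\le C\mu^2\lambda^5$. By continuation, $\tilde A$ and $\tilde B$ vary by $O(\mu^4\lambda^{10})$ on this interval.
\end{proof}

\subsection{Proof of Theorem \ref{thlow}}

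We show that $W_\gamma'(R)\ne0$ for $\gamma$ large. For $N=3$ this is Lemma \ref{lem3}.

Let $N\in\{4,5\}$, and suppose that $u_k=W_{\gamma_k}$ satisfies $u_k'(R)=0$, with $\gamma_k\to\infty$. By Proposition \ref{propmain}, $u_\infty=0$. By \eqref{poho} and \eqref{HE},
\[
\int_0^Ru_k^2\,r^{N-1}dr=-R^NF(u_k(R))\le\tfrac12R^Nu_k(R)^2 .
\]
Fatou's lemma then gives $g\in L^2(B_R)$, which contradicts \eqref{green}.

Let $N=6$. By Lemma \ref{lem6},
\[
W_\gamma'(R)=W_{1/2}'(R)+\tilde B\varphi'(R)+\tilde A\chi'(R),\qquad1\gg|\tilde B|\gg\tilde A>0 .
\]
The numbers $\varphi'(R)$ and $\chi'(R)$ cannot both vanish, since the Wronskian does not. So one of the three terms is nonzero, and the first nonzero term dominates the others. \qed

\section{Singular solutions and proof of Theorems \ref{thhigh}, \ref{thenergy} and \ref{thsub}}\label{sechigh}

\subsection{The set of singular solutions}

In this subsection $N\ge7$ and $p=2^*$. Let $\Sing$ be the set of singular solutions, with the topology of $C^2_{loc}(0,\infty)$.

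\begin{lem}\label{lemS}
The set $\Sing$ is compact. There is $r_0>0$ such that $u>1$ and $u'<0$ on $(0,r_0]$ for all $u\in\Sing$. There is $A_0>0$ such that, for every $r>0$, the set $\Sing(r)=\{(u(r),u'(r)):u\in\Sing\}$ has area $A_0r^{1-N}$.
\end{lem}

\begin{proof}
By Lemma \ref{lemsing}, the bounds \eqref{neg} hold on $\Sing$. If $t\le0$ and $v(t)<\delta_2$, the same lemma provides a last time $\sigma<t$ at which $v=\delta_2$. Since $H(-\infty)\le0$ and $v'$ is uniformly bounded, $H\le-c_0e^{2\sigma}$ on $[\sigma,t]$. Lemma \ref{lemkey} gives $v(t)\ge\min(\delta_2,c_1e^{2t})$ for all $t\le0$, uniformly on $\Sing$. Thus $u\ge c\,r^{2-a}$ on $(0,1]$. This bound and \eqref{neg} show that $\Sing$ is compact and that $u>1$ on a fixed interval $(0,r_0]$. There $r^{N-1}u'$ decreases from $0$, so $u'<0$.

For $\e>0$ small, the set $O=\{(v,v'):v>0,\ G<-2\e\}$ is open and nonempty. Let $T$ be sufficiently negative. By \eqref{HG}, every solution with $(v,v')(T)\in O$ satisfies $G<-\e$ on $(-\infty,T]$. Then $v$ stays away from zero on this half-line, and $u\in\Sing$. So $\Sing(e^T)$ has positive area. The vector field of \eqref{ode} in the plane $(u,u')$ has divergence $-\frac{N-1}r$, and Liouville's formula concludes the proof.
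\end{proof}

\begin{lem}\label{lemosc}
Let $\omega=2/\sqrt{N-2}$. The critical points of $u\in\Sing$ are nondegenerate and form a sequence $r_1(u)<r_2(u)<\cdots$. Each $r_n$ is continuous on $\Sing$. There is a bounded function $\phi$ on $\Sing$ such that, uniformly on $\Sing$,
\begin{gather}
r_n(u)=\frac{n\pi+\phi(u)}\omega+O\Big(\frac1n\Big),\label{rn}\\
|u-1|+|u'|+|u''|\le Cr^{-\frac{N-1}2}\quad\text{for }r\ge r_0 .\label{decay}
\end{gather}
\end{lem}

\begin{proof}
The function $w=u-1$ solves
\[
w''+\frac{N-1}rw'+q(u)w=0,\qquad q(u)=\frac{u^{2^*-1}-u}{u-1},
\]
where $q$ is smooth and positive on $(0,\infty)$ and $q(1)=\omega^2$. Critical points are nondegenerate because $w\not\equiv0$.

Suppose that $u$ has no critical point. Then it decreases to a limit. If the limit is positive, $w$ oscillates by Sturm's theorem, which is absurd. If the limit is zero, comparison with $e^{-r/2}$ shows that $u$ decays exponentially. Then $H(+\infty)=0$ by \eqref{neg}, although $H$ is negative and decreasing. So $r_1(u)$ exists.

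By Lemma \ref{lemS} and nondegeneracy, $r_n$ is continuous wherever it is defined. By \eqref{HE}, $E<0$ at $r_1(u)$. By compactness, $E\le-c$ for $r\ge\max_\Sing r_1$. Hence, for $r\ge r_0$, $u'$ is bounded and $u$ stays in a compact subset of $(0,\infty)$, uniformly on $\Sing$.

Let $Y=\frac12w'^2+F(u)-F(1)+\frac{N-1}{2r}ww'$. For $r$ large, $Y$ is comparable to $w^2+w'^2$, and
\[
Y'=-\frac{N-1}{2r}\big(w'^2+q(u)w^2\big)-\frac{N(N-1)}{2r^2}ww' .
\]
This gives first $Y'\le-cY/r$, so that $|w|\le Cr^{-c/2}$. It then gives $Y'/Y=-\frac{N-1}r+O(|w|/r+r^{-2})$, where the error is integrable. This proves \eqref{decay}.

Write $w=\varrho\cos\theta$ and $w'=-\omega\varrho\sin\theta$, with $\varrho>0$ and $\theta\in(0,\frac\pi2)$ on $(0,r_0]$. By \eqref{decay},
\[
\theta'=\omega\sin^2\theta+\frac{q(u)}\omega\cos^2\theta-\frac{N-1}{2r}\sin2\theta=\omega-\frac{N-1}{2r}\sin2\theta+O(r^{-2}).
\]
Hence $\big(\theta-\frac{N-1}{4\omega r}\cos2\theta\big)'=\omega+O(r^{-2})$, and $\theta=\omega r-\phi(u)+O(1/r)$ with $\phi$ bounded. Since $\theta'>0$ whenever $\theta\in\pi\mathbb Z$, the point $r_n(u)$ exists and is the unique solution of $\theta=n\pi$. This gives \eqref{rn}.
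\end{proof}

Let $\Omega$ be the set of all limits in $C^2_{loc}(0,\infty)$ of sequences $W_{\gamma_k}$ with $\gamma_k\to\infty$. By \eqref{neg}, the continuous curve $\gamma\mapsto W_\gamma$ is precompact. Hence $\Omega$ is nonempty, compact and connected. By Proposition \ref{propmain}(ii), $\Omega\subset\Sing$. By \eqref{poho}, every element of $\Omega$ satisfies $|H|\le Ce^{2t}$ for $t\le0$, and so $H(-\infty)=0$.

The next lemma comes from the fact that the curve $\gamma\mapsto(W_\gamma(R),W_\gamma'(R))$ winds infinitely often around \emph{every} point of $\Sing(R)$.

\begin{lem}\label{lemwind}
Let $u_*\in\Sing$ and $R>0$. The function $\gamma\mapsto W_\gamma'(R)-u_*'(R)$ takes both signs in every neighbourhood of $+\infty$. Consequently,
\begin{equation}\label{proj}
\{u'(R):u\in\Sing\}=\{u'(R):u\in\Omega\}.
\end{equation}
\end{lem}

\begin{proof}
Let $Z(\gamma)$ be the number of zeros of $u_*-W_\gamma$ in $(0,R)$.

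\smallskip
\noindent\textbf{Claim:} $Z(\gamma)\to\infty$ as $\gamma\to\infty$.

Otherwise $Z(\gamma_k)$ is bounded along a sequence $\gamma_k\to\infty$ with $W_{\gamma_k}\to\bar u\in\Omega$. Normalize $v_*-v_k$ so that its Cauchy data at $t=0$ have norm one. A subsequence converges in $C^1_{loc}(\R)$ to a nontrivial solution $d$ of
\[
d''=(a^2+e^{2t}-Q)\,d,\qquad Q=(2^*-1)\int_0^1\big(sv_*+(1-s)\bar v\big)^{2^*-2}ds .
\]
The zeros of $d$ are simple and $Z(\gamma_k)$ is bounded, so $d$ does not vanish near $-\infty$. Either $v_*=\bar v$, or $d$ is a multiple of $v_*-\bar v$. In both cases $v_*$ and $\bar v$ are ordered near $-\infty$.

By Lemma \ref{lemsing}, the smaller of the two exceeds $\delta_2$ at some times $s_j\to-\infty$. Up to a subsequence, $v_*(s_j+\cdot)$ and $\bar v(s_j+\cdot)$ converge to two ordered positive solutions of \eqref{auto}. Comparing their maxima and their infima, we see that they have the same value of $G$, and hence the same maximum. They touch at a maximum point of the smaller one, so they coincide. Since $H(-\infty)=0$ for $\bar v$, this common limit is a translate of $V$. After shifting $s_j$, we obtain $Q(s_j+\cdot)\to(2^*-1)V^{2^*-2}$ locally uniformly. Now
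\[
\int_\R\Big(V'^2+\big(a^2-(2^*-1)V^{2^*-2}\big)V^2\Big)dt=-(2^*-2)\int_\R V^{2^*}dt<0 .
\]
Cutting off $V$, we find $M$ such that, for $j$ large, the form $\int\big(\xi'^2+(a^2+e^{2t}-Q)\xi^2\big)$ is negative for some $\xi$ supported in $[s_j-M,s_j+M]$. By Sturm's theorem, $d$ vanishes in each of these intervals. This contradiction proves the claim.

\smallskip
Write $u_*-W_\gamma=\varrho\sin\vartheta$ and $u_*'-W_\gamma'=\varrho\cos\vartheta$, with $\varrho>0$. We have $u_*>W_\gamma$ near $r=0$, locally uniformly in $\gamma$. So we can take $\vartheta\in(0,\pi)$ there, and $\vartheta$ is then continuous in $(r,\gamma)$. Since $\partial_r\vartheta=1$ whenever $\vartheta\in\pi\mathbb Z$, we have $\vartheta(R,\gamma)\ge\pi Z(\gamma)\to\infty$. Thus $\cos\vartheta(R,\gamma)$ takes both signs for arbitrarily large $\gamma$. In particular $W_{\gamma_k}'(R)=u_*'(R)$ for some $\gamma_k\to\infty$, and \eqref{proj} follows.
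\end{proof}

\subsection{Proof of Theorem \ref{thhigh}}

Since $\Omega$ is compact and connected, we can define
\[
[R_n^-,R_n^+]=r_n(\Omega).
\]
Then \eqref{radii} follows from \eqref{rn}, with $c^-=\inf_\Omega\phi/\omega$ and $c^+=\sup_\Omega\phi/\omega$.

We bound the lengths of these intervals from below. Let $r=R_n^-$. For $u\in\Omega$, the derivative $u'$ vanishes somewhere in $[R_n^-,R_n^+]$. So \eqref{decay} gives
\[
|u'(r)|\le Cr^{-\frac{N-1}2}(R_n^+-R_n^-).
\]
By \eqref{proj}, this holds for all $u\in\Sing$. Together with \eqref{decay}, it places $\Sing(r)$ in a rectangle of area $Cr^{1-N}(R_n^+-R_n^-)$. Lemma \ref{lemS} then yields $R_n^+-R_n^-\ge A_0/C>0$ for all $n\ge1$. In particular $c^-<c^+$.

By definition, $R\in\Rad$ if and only if $u'(R)=0$ for some $u\in\Omega$. So (a) and (b) are equivalent by \eqref{proj}. Lemma \ref{lemwind} shows that (b) implies (c). Lemma \ref{lemanalytic} shows that (c) implies (d), with $p_k=2^*$. The solutions in (d) are positive up to a change of sign, so (d) implies (e) by Proposition \ref{propmain}(ii). If (e) holds, then the energy and $u_k(0)$ tend to infinity along a subsequence. Alternative (B) of Proposition \ref{propmain} then holds, and $u_\infty$ is a singular solution with $u_\infty'(R)=0$. This is (b).

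Finally, assume (b). By Lemma \ref{lemwind}, there are compact intervals $I_k\subset[k,\infty)$ at whose endpoints $W_\gamma'(R)$ has opposite signs. Take $p_k$ close enough to $2^*$, on either side or equal to it. Then the signs persist. Moreover, for all $\gamma\in I_k$, $W_{\gamma,p_k}$ is positive on $[0,R]$ and $\En_{p_k}(W_{\gamma,p_k})\ge\En_{2^*}(W_\gamma)-1$. Since $\En_{2^*}(W_\gamma)\to\infty$ as $\gamma\to\infty$, the intermediate value theorem provides the required sequence. \qed

\begin{rmq}[Meaning of the radii]\label{remsnake}
By \eqref{first} and \eqref{lower}, $W_\gamma>1$ and $W_\gamma'<0$ on a fixed interval $(0,r_0']$ for $\gamma$ large. Since critical points are nondegenerate, the $n$-th positive critical point of $W_{\gamma_k}$ tends to $r_n(u)$ whenever $W_{\gamma_k}\to u\in\Omega$. Hence $R_n^-$ and $R_n^+$ are the lower and upper limits, as $\gamma\to\infty$, of the $n$-th positive critical point of $W_\gamma$.
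\end{rmq}

\subsection{Proof of Theorem \ref{thenergy}}

We may assume that $u_k=W_{\gamma_k,p_k}$ with $\gamma_k\to+\infty$. Write $\En_k=\En_{p_k}(u_k)$ and
\[
\beta=\ln\frac{N-2}{N-6}=-\ln\Big(1-\frac2a\Big).
\]
Fix $\e>0$ small. Choose $\kappa\in(2,a)$ with $-\ln(1-\frac2\kappa)<\beta+\e$, and $M$ with $|\mathbb S^{N-1}|\int_{-M}^MV^{2^*}>\Lambda-\e$. We then take, in this order, $\delta<\min(\delta_\kappa,\frac12V(M))$ small, $T$ very negative, and $k$ large. Terms $O(1)$ are bounded as $k\to\infty$.

Let $t_k$ be as in \eqref{first}. We call \emph{neck} a component $(\sigma,\tau)$ of $\{v_k<\delta\}$ contained in $[t_k,T]$, and we let $n_k$ be the number of necks. We measure subsets of $[t_k,T]$ with $dt/|t|$. The total measure is $\ln\ln\gamma_k+O(1)$.

\medskip
\textbf{Step 1: the lower bound.} Between two consecutive necks, $v_k$ has a local maximum $s$, and $v_k(s)^{p_k-2}\ge m_k\bar m_k$ by \eqref{EF}. Since $H_k$ decreases, \eqref{neg} at the start of the next neck gives $-C\delta^2\le H_k(s)<0$. So $v_k(s)$ is close to $V(0)$, and $v_k(s+\cdot)$ is close to $V$ on $[-M,M]$. On this interval it stays above $\delta$ and carries energy at least $\Lambda-\e$. Hence
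\[
\En_k\ge(n_k-1)(\Lambda-\e).
\]
On a neck, \eqref{poho} and \eqref{neg} give $v_k\ge c_\delta e^\sigma$. By \eqref{neck1} at the midpoint, $\tau-\sigma\le\frac2\kappa|\sigma|+C_\delta$. So the measure $\ln(|\sigma|/|\tau|)$ of the neck is at most $\beta+\e$. The same holds for a last component cut off at $T$. The set $\{v_k\ge\delta\}\cap[t_k,T]$ has measure at most $C_\delta\En_k/|T|\le\e\En_k$. Therefore
\[
\ln\ln\gamma_k\le(n_k+1)(\beta+\e)+\e\En_k+O(1)\le\Big(\frac{\beta+\e}{\Lambda-\e}+\e\Big)\En_k+O(1).
\]

\medskip
\textbf{Step 2: the upper bound when $p_k=2^*$.} Let $s$ be the minimum point of $v_k$ in a neck. By \eqref{poho} and \eqref{neck2}, $v_k(s)\le Ce^\sigma$. Then \eqref{neck3} gives $\tau-\sigma\ge\frac2a|\sigma|-C_\delta$. So each neck has measure at least $\beta-\e$.

By \eqref{neck1}, each neck carries energy at most $C\delta^{2^*}\le\e$. At its right endpoint we have $v_k=\delta$, $v_k'>0$ and $|G_k|\le Ce^{2T}$. By continuous dependence, $v_k$ then follows a translate of $V$ until it returns to the level $\delta$, and this arc carries energy at most $\Lambda+\e$. The first bubble, a last incomplete neck and the interval $[T,\ln R]$ carry bounded energy. Hence
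\[
\En_k\le n_k(\Lambda+2\e)+O(1)\le\frac{\Lambda+2\e}{\beta-\e}\ln\ln\gamma_k+O(1).
\]
Letting $k\to\infty$ and then $\e\to0$ in both steps proves the theorem. \qed

\subsection{Proof of Theorem \ref{thsub}}

Here $N\ge3$ is arbitrary. We apply Proposition \ref{propmain}. In case (A), assertion (iii) shows that $L=1$ and that $\|u_k\|_{H^1}^2=\int_{B_R}u_k^{p_k}dx$ is bounded. In case (B), assertion (i) gives $N\ge7$, and Theorem \ref{thhigh} gives $R\in\Rad$. The statement for $N=3$ is Lemma \ref{lem3sub}. \qed

\section{Construction of towers by shooting}\label{sectower}

We prove Theorem \ref{thtower}. The idea is to add the energy as a third coordinate to the shooting map. The resulting curve goes to infinity while staying close to a fixed tree, so it must follow the trunk of this tree. For $\gamma\ge0$ and integers $j\ge0$, let
\begin{align*}
\Gamma_k(\gamma)&=\big(W_{\gamma,p_k}(R),\,W_{\gamma,p_k}'(R),\,\En_{p_k}(W_{\gamma,p_k})\big),\\
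\Psi_j(\gamma)&=\big(W_\gamma(R),\,W_\gamma'(R),\,\En_{2^*}(W_\gamma)+j\Lambda\big).
\end{align*}
Let $X_j=\Psi_j([0,\infty))$ and $X=\bigcup_jX_j\subset\R^3$.

\medskip
\textbf{Step 1: the limit set.} The map $(j,\gamma)\mapsto\Psi_j(\gamma)$ is injective, because the first two coordinates determine $\gamma$. Let $\alpha_*=0$ if $N\le5$, and $\alpha_*=\frac12$ if $N=6$. By Proposition \ref{propmain} and Lemma \ref{lem6},
\begin{equation}\label{glue}
\Psi_j(\gamma)\to\Psi_{j+1}(\alpha_*)\quad\text{as }\gamma\to\infty .
\end{equation}
Step 2 of the proof of Proposition \ref{propmain} also gives the following property.
\begin{itemize}
\item[(P)] Every finite cluster point of a sequence $\Gamma_k(\gamma_k)$ belongs to $X$. If $\Gamma_k(\gamma_k)\to\Psi_L(\alpha)$, then $W_{\gamma_k,p_k}$ blows up with $L$ bubbles over $W_\alpha$.
\end{itemize}
In the second assertion, injectivity shows that every subsequence has a further subsequence with the stated behaviour. So the whole sequence has it.

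\medskip
\textbf{Step 2: the curve $\Gamma_k$ joins the origin to infinity.} Clearly $\Gamma_k(0)=0$. Fix $k$, and let $t_\gamma=-\frac1{m_k}\ln\gamma$. As $\gamma\to\infty$, scaling shows that $v(t_\gamma+\cdot)$ converges in $C^1_{loc}$ to a nonconstant function. Since $b_k>0$, \eqref{poho} gives $-H\ge c_k>0$ for $t\ge t_\gamma$. By \eqref{neg}, $v$ is bounded below on $[t_\gamma,\ln R]$ by a positive constant independent of $\gamma$. Hence $\En_{p_k}(W_{\gamma,p_k})\to\infty$.

\medskip
\textbf{Step 3: a separating arc.} Let $x_*=\Psi_L(\alpha)$. For $\e>0$ small, let
\[
J=\begin{cases}\Psi_L([\alpha-\e,\alpha+\e]),\ \text{ with }\alpha-\e>\alpha_*,&\text{in case (1)},\\
\Psi_{L-1}([1/\e,\infty))\cup\Psi_L([0,\e])&\text{in case (2)}.\end{cases}
\]
By \eqref{glue}, $J$ is a compact simple arc with $x_*$ in its interior. Along $J$, the second coordinate vanishes only at $x_*$, and it changes sign there. In case (1) this follows from the hypothesis and Lemma \ref{lemanalytic}. In case (2) it follows from Lemmas \ref{lemanalytic} and \ref{lem3}.

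Order $X$ lexicographically by $(j,\gamma)$, and let $x^-<x^+$ be the endpoints of $J$. Let $X^-=\{x\le x^-\}$ and $X^+=\{x\ge x^+\}$. The third coordinate is at least $j\Lambda$ on $X_j$. With \eqref{glue}, this shows that $X^-$ is compact and $X^+$ is closed. Choose $M$ such that $X^-\cup J\subset\{|x|<M\}$. By Tietze's theorem there is a continuous function $f:\R^3\to[0,1]$ such that
\begin{itemize}
\item $f=0$ on $X^-$, and $f=1$ on $X^+\cup\{|x|\ge M\}$;
\item $f$ maps $J$ homeomorphically onto $[0,1]$, and $f(x_*)=\frac12$.
\end{itemize}

\medskip
\textbf{Step 4: conclusion.} By Step 2, $f\circ\Gamma_k$ goes from $0$ to $1$. So there is an interval $[\gamma_k^-,\gamma_k^+]$ on which $\frac14\le f\circ\Gamma_k\le\frac34$, with the values $\frac14$ and $\frac34$ at the endpoints. On this interval $|\Gamma_k|<M$. By (P), all cluster points of the arcs $\Gamma_k([\gamma_k^-,\gamma_k^+])$ lie in $J$.

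In particular, $\Gamma_k(\gamma_k^-)$ and $\Gamma_k(\gamma_k^+)$ converge to the points of $J$ where $f=\frac14$ and $f=\frac34$. Their second coordinates thus have opposite signs for $k$ large. Hence $W_{\gamma_k,p_k}'(R)=0$ for some $\gamma_k\in(\gamma_k^-,\gamma_k^+)$, and $u_k=W_{\gamma_k,p_k}$ is a positive solution of \eqref{LNT}. Every cluster point of $\Gamma_k(\gamma_k)$ lies in $J$ and has second coordinate zero. Therefore $\Gamma_k(\gamma_k)\to x_*$, and (P) shows that $(u_k)$ blows up with $L$ bubbles over $u_\infty$. \qed

\end{document}
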